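\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\wL}{\omega_L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\err}{\mathfrak e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\quad}

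\title{Stability of Lamb dipoles up to collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider two Lamb dipoles of arbitrary radii and speeds on a head-on course in the two-dimensional Euler equations.
The perturbation is bounded, odd across the common axis, and of size $\delta$ in $L^1\cap L^2$. Nothing is assumed about its sign, support, or moments.
We prove that the solution stays within $C(\delta\sqrt{\log(1/\delta)}+r^{-2})$ of a sum of two dipoles, where $r$ is their current distance, until $r$ reaches a fixed constant. The estimate is uniform in the initial distance.
The term $r^{-2}$ is optimal, and the logarithm is absent if the perturbation vanishes in the gap between the dipoles.
This improves a theorem of Min, who treated identical dipoles and perturbations of size $\eps^2$ subject to sign, support, and mirror symmetry conditions, with an error $\eps$.
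Our estimate extends to any number of dipoles with distinct velocities. It also holds without any symmetry, as long as no dipole has turned by a fixed angle.
In particular, it covers the approach in oblique collisions, and it shows that a single Lamb dipole is orbitally stable in the whole plane on the time scale $1/\delta$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and setting}
A Lamb dipole is a pair of counter-rotating vortices that fills a disk and travels with constant velocity.
Two dipoles on a collision course strain each other at a rate that decays like the inverse cube of their distance, so each should keep its shape until they are close.
A proof that is uniform in the initial distance is delicate. The approach lasts arbitrarily long, and the conserved quantities belong to the whole flow rather than to either dipole.

The first such result is due to Min \cite[Thm.~1]{Min}.
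It concerns two identical dipoles and vorticities that are odd in both variables, have one sign in each quadrant, and vanish in the gap between the dipoles.
For perturbations of size $O(\eps^2)$, the dipoles keep their shape up to an error $\eps$ until their distance is of order $\eps^{-1/2}$.
Min asks in \cite[Sec.~10, Question~4]{Min} about perturbations without the support condition or the mirror symmetry, about dipoles of unequal sizes, and about oblique collisions.
We treat the approach in all these situations, and we lower the required smallness from $\eps^2$ to $\eps$, up to a logarithm that is absent under Min's hypotheses.

We work in the whole plane with
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K=\nabla^\perp G,\qquad G(x)=-\frac1{2\pi}\log|x|,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$. Solutions are always Yudovich solutions with data in $L^1\cap L^\infty$ \cite{Yud,MB}.
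Let $B$ be the open unit disk and $c_L$ the first positive zero of the Bessel function $J_1$. The normalized Lamb dipole
\[
\wL(y)=-\frac{2c_L}{J_0(c_L)}\,J_1(c_L|y|)\frac{y_2}{|y|}\one_B(y)
\]
travels with velocity $\ee_1=(1,0)$.

Fix $N\ge1$, radii $a_j>0$, and pairwise distinct velocities $v_j=V_jn_j$, where $V_j>0$ and $|n_j|=1$.
Let $\mathsf R_\theta$ be the rotation by the angle $\theta$, and let $\mathsf O_j$ be the rotation taking $\ee_1$ to $n_j$. Then
\[
\Lambda_j[p,\theta](x):=\frac{V_j}{a_j}\,\wL\bigl(a_j^{-1}\mathsf O_j^{-1}\mathsf R_{-\theta}(x-p)\bigr)
\]
is the dipole with radius $a_j$, center $p$, and velocity $\mathsf R_\theta v_j$. We consider initial data
\begin{equation}\label{data}
\omega_0=\sum_{j=1}^N\Lambda_j[p_j^0,0]+f_0,\qquad \|f_0\|_{L^\infty}\le A,\qquad \delta:=\|f_0\|_{L^1\cap L^2},
\end{equation}
with $A\ge3$. We speak of the \emph{odd case} if all $p_j^0$ and $v_j$ lie on the axis $\R\ee_1$ and $f_0$ is odd in $x_2$. This is the half-plane problem.
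The \emph{head-on case} is the odd case with $N=2$, $n_1=\ee_1=-n_2$, and $p_2^0-p_1^0=d\ee_1$, $d>0$.
For $L\ge0$, let
\[
\Sigma_L:=\{x\in\R^2:(x-p_j^0)\cdot n_j>L\text{ for all }j\}.
\]
In the head-on case, $\Sigma_L$ is the gap between the dipoles, less a margin of width $L$ on each side.
Given a number $\delta_*\in[0,\delta]$, specified in each theorem, we set
\begin{equation}\label{deltabar}
\bar\delta:=\delta+\delta_*\sqrt{\log(A/\delta)}\qquad(\bar\delta:=0\text{ if }\delta=0).
\end{equation}

\subsection{Main results}
We begin with the head-on collision.

\begin{mainthm}\label{thm:head}
In the head-on case, fix $L\ge0$ and let $\delta_*:=\|f_0\|_{L^1(\Sigma_L)}$.
There are $c_0,C>0$, depending only on $a_1,a_2,V_1,V_2,L$, with the following property. Suppose that
\[
0<\eps\le c_0(\log A)^{-10},\qquad \bar\delta\le\eps,\qquad d\ge\eps^{-1/3}.
\]
Then there are $T>0$ and centers $p_j\in C^1([0,T];\R\ee_1)$ with $p_j(0)=p_j^0$ whose distance $r(t)$ decreases from $d$ to $r(T)=(d^{-2}+\eps)^{-1/2}$.
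Writing $\Lambda_j(t)=\Lambda_j[p_j(t),0]$ and $\Delta(t)=r(t)^{-2}-d^{-2}$, we have for $t\in[0,T]$:
\begin{enumerate}
\item[(i)] $\|\omega(t)-\Lambda_1(t)-\Lambda_2(t)\|_{L^1\cap L^2}\le C\bigl(\bar\delta+d^{-3}+\Delta(t)\bigr)\le3C\eps$;
\item[(ii)] $|\dot p_j-v_j-(K*\Lambda_k)(p_j)|\le C\eps$ for $\{j,k\}=\{1,2\}$;
\item[(iii)] if $r(t)\le d-1$, then $\|\omega(t)-\Lambda_1(t)-\Lambda_2(t)\|_{L^1}\ge C^{-1}\Delta(t)-C\delta$. This remains true if each $p_j(t)$ is moved along the axis by at most $a_j$.
\end{enumerate}
\end{mainthm}

\begin{remark}[Optimality]
If $f_0$ vanishes on $\Sigma_L$, then $\bar\delta=\delta$ and (i) is linear in the perturbation, which is best possible.
For arbitrary $f_0$, the loss is at most the factor $1+\sqrt{\log(A/\delta)}$. We do not know whether it is needed.
For $f_0=0$, (i) and (iii) show that the deformation is comparable to $r^{-2}-d^{-2}$ once $r\le d-1$. Hence the distance $\eps^{-1/2}$ has the optimal order for dipoles of any sizes.
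\end{remark}

The norm in \cite{Min} is $\|f\|_X:=\|f\|_{(L^1\cap L^2)(Q)}+\|x_2f\|_{L^1(Q)}$, where $Q$ is the first quadrant.
Under the hypotheses of \cite[Thm.~1]{Min} we recover this norm, with perturbations of size $\eps$ in place of $\eps^2$. Here, as in \cite{Min}, $d$ is half the initial distance.

\begin{maincor}\label{cor:sym}
There are absolute constants $c_0,C>0$ with the following property.
Let $A\ge3$, $0<\eps\le c_0(\log A)^{-10}$, and $d\ge\eps^{-1/3}$.
Let $\omega_0$ be odd in both variables with $|x|\omega_0\in L^1$, and suppose that $\rho:=-\omega|_Q$ satisfies
\[
0\le\rho(0)\le A,\qquad\supp\rho(0)\subset\{x_1\ge d-2\},\qquad\|\rho(0)-\wL(\cdot-d\ee_1)\|_X\le\eps.
\]
Then there is $\tau\in C^1([0,T])$, decreasing from $d$ to $(d^{-2}+\eps)^{-1/2}$, such that on $[0,T]$
\[
\|\rho(t)-\wL(\cdot-\tau\ee_1)\|_X\le C\eps,\qquad\supp\rho(t)\subset\{x_1\ge\tau-3\},\qquad\Bigl|\dot\tau+1-\frac1{4\tau^2}\Bigr|\le C\eps.
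\]
\end{maincor}

\begin{remark}[The weighted norm]\label{rem:weight}
Without the support condition, no smallness assumption independent of $d$ keeps the solution close to the dipoles in the $X$-norm. We prove this in Section~\ref{sec:cor}.
Thus the weight $x_2$ has to be dropped in Theorem~\ref{thm:head}.
For the remaining range $d<\eps^{-1/3}$, the time interval of \cite[Thm.~1]{Min} has bounded length, and perturbations of size $O(\eps)$ are already allowed in \cite[Thm.~4]{Min}.
\end{remark}

The next theorem allows any number of dipoles, any directions, and perturbations without symmetry.
For curves $p_1,\dots,p_N$, set
\[
r(t):=\min_{j\ne k}|p_j(t)-p_k(t)|,\qquad D(t):=\min_{0\le s\le t}r(s),
\]
\[
\cJ(t):=D(t)^{-3}+\int_0^tr(s)^{-3}\,ds,\qquad\err(t):=\bar\delta+\cJ(t),
\]
with $r=D=\infty$ if $N=1$. The value $\err(0)$ depends only on the data.

\begin{mainthm}\label{thm:gen}
Let $\delta_*:=\|f_0\|_{L^1}$. There are $c_0,\theta_0,C>0$, depending only on $N$, $(a_j)$, and $(v_j)$, with the following property.
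If $\err(0)<\eps_A:=c_0(\log A)^{-10}$, then there are $T_*\in(0,\infty]$ and $C^1$ functions $p_j,\theta_j$ on $[0,T_*)$ with $p_j(0)=p_j^0$, $\theta_j(0)=0$, $\err<\eps_A$, and $|\theta_j|<\theta_0$, such that, with $\Lambda_j(t)=\Lambda_j[p_j(t),\theta_j(t)]$:
\begin{enumerate}
\item[(i)] $\|\omega(t)-\sum_j\Lambda_j(t)\|_{L^1\cap L^2}\le C\err(t)$, and $\cJ(t)\le CD(t)^{-2}$;
\item[(ii)] $|\dot p_j-\mathsf R_{\theta_j}v_j-\sum_{k\ne j}(K*\Lambda_k)(p_j)|\le C\err(t)$, and $|\dot\theta_j|\le C(\delta+D(t)^{-5/2})$;
\item[(iii)] if $T_*<\infty$, then $\err(t)\to\eps_A$ or $\max_j|\theta_j(t)|\to\theta_0$ as $t\to T_*$;
\item[(iv)] in the odd case, $\theta_j\equiv0$ and $p_j(t)\in\R\ee_1$.
\end{enumerate}
If $N=1$, or in the head-on case, one may take $\delta_*:=\|f_0\|_{L^1(\Sigma_L)}$ instead, and the constants then depend also on $L$.
\end{mainthm}

\begin{remark}[The time interval]
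Suppose that $\bar\delta\le\eps_A/2$.
In the odd case, the estimate holds until two dipoles come within a fixed distance, and for all $t\ge0$ if this never happens.
Without symmetry, it holds as long as, in addition, $\int_0^t(\delta+D^{-5/2})\,ds$ stays below a fixed constant.
For a single dipole this gives $T_*\ge c/\delta$.
For two dipoles, $(p_2-p_1)\cdot(v_2-v_1)$ increases at a definite rate, and until it vanishes we have $\int_0^tD^{-5/2}ds\le CD(t)^{-3/2}$. Thus oblique approaches are covered for $t\le c/\delta$, and uniformly in the initial distance if $f_0=0$.
The bound on $\dot\theta_j$ is sharp in $\delta$: the solution with data $\wL+\delta\one_B$ turns at the rate $\delta/2$ \cite[Sec.~2]{NV}.
\end{remark}

Uniformity in the initial distance yields collisions that start at infinity, along arbitrarily prescribed lines.

\begin{maincor}\label{cor:inf}
For any $q_1,\dots,q_N\in\R^2$, there are a solution $\omega\in L^\infty(\R;L^1\cap L^\infty)$ of \eqref{euler}, constants $T_0,C>0$, and functions $p_j,\theta_j$ such that, for $t\le-T_0$,
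\[
\Bigl\|\omega(t)-\sum_j\Lambda_j[p_j(t),\theta_j(t)]\Bigr\|_{L^1\cap L^2}\le\frac C{|t|^2},\qquad|p_j(t)-q_j-tv_j|\le\frac C{|t|^{1/2}},\qquad|\theta_j(t)|\le\frac C{|t|^{3/2}}.
\]
\end{maincor}

\subsection{Related work}
\emph{One dipole in the half-plane.}
Orbital stability among nonnegative vorticities is due to Abe and Choi \cite{AC}; see also \cite{ACJ}.
Li, Song, and Zhou \cite{LSZ} made it quantitative. Their distance is quadratic inside the dipole and linear outside, so exterior vorticity of size $\delta$ gives an $L^2$ bound of order $\sqrt\delta$. They need neither finite mass nor an $L^\infty$ bound.
Abe, Choi, Jeong, and Qin \cite{ACJQ} removed the sign condition for bounded data, without a rate, assuming that $\int_{|x|>1}|x||\omega_0|\,dx$ is small.
In the norm $L^1\cap L^2$, Theorem~\ref{thm:gen} dispenses with this moment condition and gives a rate that is optimal up to the logarithm.

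\emph{One dipole in the plane.}
Spectral stability without symmetry was proved in \cite{LSZ}, and Numero and Ventura \cite{NV} showed that the linearized flow grows at most quadratically.
Nonlinear stability without symmetry is listed as open in \cite{ACJQ,LSZ,NV}. To our knowledge, Theorem~\ref{thm:gen} is the first nonlinear result on a polynomially long time scale. The question for infinite time remains open.
For the truncated dipole in a fixed disk, stability without symmetry is due to Wang \cite{Wa}; see also \cite{WW}.

\emph{Several dipoles.}
Stability in $L^2$ and the impulse norm is known for nonnegative sums of dipoles with the faster ones in front \cite{AJY}, and for a mirror-symmetric separating pair \cite{CJY}.
The case of mixed signs is proposed in \cite{ACJQ}.
The closest work to ours is \cite{Min}, which also allows perturbations of size $\eps$ when their exterior part, suitably weighted, is $O(\eps^2)$ \cite[Cor.~2]{Min}.
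Solutions asymptotic to two concentrated vortex pairs moving in opposite directions were constructed by gluing in \cite{DDMP}.

\subsection{Notation}
The norm of an intersection is the sum of the norms, and $\langle f,g\rangle=\int fg$.
We write $B_\lambda=\{|y|<\lambda\}$ and $\mathsf Jy=(-y_2,y_1)$.
We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_2$ and supported in $B_3$, and we set
\[
\varphi_1=y_1,\qquad\varphi_2=y_1y_2,\qquad\varphi_3=y_2^2-y_1^2.
\]
Constants in $\lesssim$, $\simeq$, and $O(\cdot)$ may depend on $N$, $(a_j)$, $(v_j)$, and $L$. They never depend on $A$, $\eps$, the time interval, the positions, or $f_0$.

\subsection{Key ingredients of the proofs}
\emph{A functional invariant under rigid motions.}
We use the energy--Casimir method \cite{Arn} with the kernel
\[
H(x):=G(x)+\frac{|x|^2}{4\pi}.
\]
The added term produces the classical invariant $\iint|x-y|^2\omega(x)\omega(y)$. It plays the role of the impulse, but it is insensitive to translations even if the dipole carries a net circulation.
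The resulting quadratic form is coercive on the disk modulo symmetries and Casimirs (Proposition~\ref{prop:coer}).
The use of such coercivity for the Lamb dipole comes from \cite{LSZ}, the Bessel computation is close to those in \cite{LSZ,NV}, and the use of rearrangement invariance to remove the radial mode follows \cite{Wa}.
The center is defined implicitly, as in \cite{JYZ}, and the leading effect of the strain cancels as in \cite[Prop.~1.8]{Min}.

\emph{Removal of the exterior linear term.}
The expansion of the energy--Casimir functional has a linear term supported outside the dipole.
The earlier results cited above rely on its sign, or on a weighted norm that replaces it.
We subtract it instead, except in a thin layer.
If the deformation has size $\eps$, the price is about $\eps$ times the mass of the vorticity that is swept past the dipole.

\emph{Each particle passes boundedly often.}
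We show that every particle spends a bounded weighted time near a dipole and outside that layer (Lemma~\ref{lem:mor}).
The swept mass consists of the perturbation and of vorticity shed by the dipoles. The shed mass is $O(\eps^{5/4})$, because $\wL$ is small only on a small set.
Up to logarithms, this gives $\eps^2\lesssim\eps(\delta+r^{-2}+\eps^{5/4})$, and the estimate closes.
Accounting for interactions particle by particle goes back to \cite{AJY,ACJQ}. Localized functionals combined with monotonicity are familiar from the theory of multi-solitons \cite{MMT}.

Sections~\ref{sec:pre} and~\ref{sec:coer} contain preliminaries and the coercivity estimate. Section~\ref{sec:frames} studies particle paths, and Section~\ref{sec:energy} proves the main a priori bound. The theorems and corollaries are proved in Sections~\ref{sec:thm} and~\ref{sec:cor}, and Section~\ref{sec:open} lists open questions.

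\section{Preliminaries}\label{sec:pre}

\subsection{The Lamb dipole}
The following formulas are classical; see \cite[Lem.~2.3]{Min}. The stream function in the moving frame is
\begin{equation}\label{Psi}
\Psi:=G*\wL-y_2=c_L^{-2}\wL-g,\qquad g(y):=y_2(1-|y|^{-2})_+.
\end{equation}
We set $U:=\nabla^\perp\Psi=K*\wL-\ee_1$. Then $U\cdot\nabla\wL=0$, while $U\cdot\nabla g=0$ and $|\nabla g|=|U|$ outside $\overline B$. Moreover,
\begin{equation}\label{ext}
K*\wL(y)=|y|^{-4}(y_1^2-y_2^2,\,2y_1y_2),\qquad|K*\wL(y)|=|y|^{-2}\qquad(|y|\ge1).
\end{equation}
We have $\int y_2\wL=2\pi$, and $\wL$ is orthogonal to $1$, $y_1$, and all homogeneous quadratic polynomials. Consequently,
\begin{equation}\label{HPsi}
H*\wL=\Psi.
\end{equation}

\begin{lemma}\label{lem:small}
For measurable $S\subset B$, and for $\lambda>1$ and $s>0$,
\[
|S|\lesssim\|\wL\|_{L^2(S)}^{1/2},\qquad\|\wL\|_{L^1(S)}\lesssim\|\wL\|_{L^2(S)}^{5/4},\qquad\bigl|\{1\le|y|\le\lambda:|g|\le s\}\bigr|\le C_\lambda s^{3/4}.
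\]
\end{lemma}
\begin{proof}
On $B$ we have $|\wL|\simeq|y_2|(1-|y|)$, so $|\wL|^{-2/3}\in L^1(B)$.
H\"older's inequality gives $|S|\le(\int_S\wL^2)^{1/4}(\int_B|\wL|^{-2/3})^{3/4}$, and the second bound follows by Cauchy--Schwarz.
Similarly, $|g|$ is comparable to $|y_2|(|y|-1)$ on the annulus, so $|g|^{-3/4}$ is integrable there. Chebyshev's inequality gives the last bound.
\end{proof}

\subsection{Flow map and velocity}
The velocity of a Yudovich solution is bounded and continuous. Its flow $X(t,\alpha)$ is $C^1$ in $t$ and is an area-preserving homeomorphism in $\alpha$. A function in $L^2$ transported by the flow is continuous in time with values in $L^2$ \cite{MB}. We call a curve $X(\cdot,\alpha)$ a \emph{particle}.

If $0<\eps\le1$, $\|f\|_{L^1\cap L^2}\lesssim\eps$, and $\|f\|_{L^\infty}\lesssim A$, then
\begin{equation}\label{BS}
\|K*f\|_{L^\infty}\lesssim\eps\sqrt{\log(A/\eps)},\qquad\|K*f\|_{L^8}\lesssim\eps.
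\end{equation}
For the first bound, split the kernel at the radii $\eps/A$ and $1$, and use the $L^\infty$, $L^2$, and $L^1$ norms of $f$ on the three pieces. The second is Young's inequality, since $K\one_B\in L^{8/5}$ and $K\one_{B^c}\in L^8$.

\subsection{Motion near a dipole}
For $h>0$, define the \emph{trap}
\[
\cT:=\{y:|y|<3/2,\ |g(y)|<h\}\supset\overline B.
\]

\begin{lemma}\label{lem:near}
For every $\lambda\ge3$ there is $M\ge1$ with the following property. Let $\eta>0$ and $h:=M\eta\le1/M$.
Let $Y:[t',t'']\to\overline{B_\lambda}$ be a $C^1$ curve with $|\dot Y-U(Y)|\le\eta$. Then, with constants depending only on $\lambda$:
\begin{enumerate}
\item[(a)] If $\gamma:=|g(Y(t'))|\ge h$, then $|g(Y)|\ge\gamma/2$ on $[t',t'']$, $\int_{t'}^{t''}|U(Y)|\,dt\lesssim1$, and $t''-t'\lesssim\gamma^{-1/2}$.
\item[(b)] In all cases, $\int_{t'}^{t''}\one_{\cT^c}(Y)|U(Y)|\,dt\lesssim1$.
\item[(c)] If $Y(t'),Y(t'')\in B$, then $Y(t)\in\cT$ for all $t\in[t',t'']$.
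\end{enumerate}
\end{lemma}
\begin{proof}
Write $y=(\varrho\cos\vartheta,\pm\varrho\sin\vartheta)$ with $0\le\vartheta\le\pi$. For $1<\varrho\le\lambda$,
\[
U\cdot\nabla\varrho=-(1-\varrho^{-2})\cos\vartheta,\qquad U\cdot\nabla\vartheta=\varrho^{-1}(1+\varrho^{-2})\sin\vartheta,
\]
the second formula being valid off the axis. Hence $|U|\simeq\varrho-1+\sin\vartheta$ and $|g|\lesssim|U|^2$.
The function $\phi:=\vartheta-(\varrho-1)\cos\vartheta$ and its gradient are bounded where $g\neq0$, and there
\[
U\cdot\nabla\phi\ge\varrho^{-1}\sin\vartheta+(1-\varrho^{-2})\cos^2\vartheta\gtrsim|U|.
\]

For (a), as long as $|g(Y)|\ge\gamma/2$ we have $|U(Y)|\gtrsim\gamma^{1/2}\ge M^{3/2}\eta$.
For large $M$, this gives $\frac d{dt}\phi(Y)\gtrsim|U(Y)|$, and hence $\int|U(Y)|\,dt\le C_\lambda$ with $C_\lambda$ independent of $M$.
Since $|\frac d{dt}g(Y)|\le\eta|U(Y)|$, the value of $g(Y)$ changes by at most $C_\lambda\eta$, which is at most $\gamma/4$ for large $M$.
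So $|g(Y)|\ge\gamma/2$ persists up to $t''$, and (a) follows.

The set $\{\varrho\ge3/2,\ |g|<h\}$ consists of two strips in $\{|y_2|<2h\}$.
For large $M$, we have $\dot\varrho\le-1/2$ in the front strip, where $y_1>0$, and $\dot\varrho\ge1/2$ in the rear strip.
Thus, as long as $|g(Y)|<h$, the curve cannot enter the front strip or leave the rear one, and it spends a time at most $4\lambda$ outside $\cT$.
From the first time with $|g(Y)|\ge h$ on, (a) applies. This proves (b).
In (c), $g(Y(t''))=0$, so (a) shows that $|g(Y)|<h$ throughout. The curve therefore meets neither strip.
\end{proof}

\section{Coercivity on the disk}\label{sec:coer}

\begin{proposition}\label{prop:coer}
Let $\mathcal S:=\{1,\varphi_1,\varphi_2,\varphi_3,\wL,\wL^2\}$. There are $c,C>0$ such that every $f\in L^2(B)$, extended by zero, satisfies
\[
q(f):=c_L^{-2}\|f\|_{L^2}^2-\langle f,H*f\rangle\ge c\|f\|_{L^2}^2-C\sum_{\varphi\in\mathcal S}\langle f,\varphi\rangle^2.
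\]
\end{proposition}
\begin{proof}
\step{Step 1. The form is nonnegative on functions of mean zero.}
Compress $f\mapsto H*f$ to the functions in $L^2(B)$ of mean zero. This operator is compact, self-adjoint, and commutes with rotations.
Let $f=F(\varrho)e^{in\vartheta}$ be an eigenfunction with eigenvalue $k^{-2}$, $k>0$, in the usual polar coordinates.
Then $f-k^2H*f$ is constant in $B$, and the constant is zero if $n\ne0$.
Since $\int f=0$, we have $-\Delta(H*f)=f$. Hence $-\Delta f=k^2f$ in $B$, and $F$ is a multiple of $J_{|n|}(k\varrho)$.

If $n=0$, the condition $\int f=0$ gives $J_1(k)=0$.
If $|n|=1$, put $b:=\int xf(x)\,dx$. For $|y|\ge1$ we have $G*f(y)=b\cdot y/(2\pi|y|^2)$ and $H*f=G*f-b\cdot y/(2\pi)$. So $H*f$ vanishes on $\partial B$, and again $J_1(k)=0$.
If $|n|\ge2$, then $H*f=G*f$. This function is $C^1$ and is a multiple of $\varrho^{-|n|}e^{in\vartheta}$ outside $B$. Matching on $\partial B$ gives
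\[
0=kJ_{|n|}'(k)+|n|J_{|n|}(k)=kJ_{|n|-1}(k).
\]
The first positive zero of $J_m$ increases strictly with $m$ \cite{Wat}. So $k\ge c_L$ in all cases, and equality requires $|n|\le2$.
Therefore $q\ge0$ on functions of mean zero, and such a function with $q(f)=0$ is a linear combination of
\[
J_0(c_L\varrho),\quad J_1(c_L\varrho)\cos\vartheta,\quad J_1(c_L\varrho)\sin\vartheta,\quad J_2(c_L\varrho)\sin2\vartheta,\quad J_2(c_L\varrho)\cos2\vartheta.
\]

\step{Step 2. Removal of the kernel.}
Since $J_1$ and $J_2$ are positive on $(0,c_L)$, orthogonality to $\varphi_1,\wL,\varphi_2,\varphi_3$ removes the last four functions.
Orthogonality to $\wL^2$ then removes the first, because $sJ_0=(sJ_1)'$ gives
\[
\int_0^{c_L}J_1(s)^2J_0(s)\,s\,ds=\frac23\int_0^{c_L}J_1(s)^3\,ds>0.
\]
Thus $q>0$ on $\mathcal S^\perp\setminus\{0\}$. As $q$ is a compact perturbation of $c_L^{-2}\|\cdot\|_{L^2}^2$, it is coercive on $\mathcal S^\perp$.
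For general $f$, decompose $f$ along $\mathcal S^\perp$ and the span of $\mathcal S$, and apply Young's inequality to the cross term.
\end{proof}

\section{Moving frames and particle paths}\label{sec:frames}

\subsection{The frames}
Let $\zeta_j(t)$ and $\sigma(t)$ be obtained by transporting $\Lambda_j[p_j^0,0]$ and $f_0$ with the flow of the full solution.
Then $\omega=\sum_j\zeta_j+\sigma$, each $\zeta_j$ is a rearrangement of $\Lambda_j[p_j^0,0]$, and $\|\sigma(t)\|_{L^1\cap L^2}=\delta$.
Given $(p_j,\theta_j)$, the coordinates $y$ of \emph{frame $j$} are defined by $x=p_j+a_j\mathsf R_{\theta_j}\mathsf O_jy$.
We write $\Lambda_j(t)=\Lambda_j[p_j(t),\theta_j(t)]$ and $\cB_j(t)=\{|x-p_j(t)|<a_j\}$, and we set
\[
\xi_j:=\zeta_j-\Lambda_j,\qquad f:=\omega-\sum_j\Lambda_j=\sigma+\sum_j\xi_j.
\]
The frame is determined by $p_j(0)=p_j^0$, $\theta_j(0)=0$, and
\begin{equation}\label{orth}
\int\zeta_j\,\chi\varphi_i\,dy=0\qquad(i=1,2,3).
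\end{equation}
These conditions hold at $t=0$, where $\xi_j=0$.

Throughout this section and the next, we assume that $C^1$ frames satisfying \eqref{orth} exist on $[0,T]$, and that on this interval
\begin{equation}\tag{B}\label{B}
\|\xi_j\|_{L^2}\le\eps,\qquad r^{-3}\le\eps,\qquad|\theta_j|\le\theta_0,\qquad\delta\le\eps,\qquad\ell:=\log(A/\eps)\le\eps^{-1/10}.
\end{equation}
Here $0<\eps\le\eps_0$, and the small constants $\theta_0$ and $\eps_0$ are chosen below.
The initial disks are disjoint, so $\zeta_j\zeta_k=0$ for $j\ne k$.
Since $\xi_j$ vanishes outside a set of area $2\pi a_j^2$, we have $\|f\|_{L^1\cap L^2}\lesssim\eps$, and \eqref{BS} applies to $f$.
Outside $\cB_j$ we have $\zeta_j=\xi_j$. Lemma~\ref{lem:small}, applied to the initial positions of the particles that have left the disk, therefore gives
\begin{equation}\label{shed}
\|\zeta_j(t)\|_{L^1(\cB_j(t)^c)}\lesssim\eps^{5/4}.
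\end{equation}

When working in frame $j$, we rescale and rotate so that $a_j=V_j=1$ and $\mathsf O_j=\mathrm{Id}$. This changes norms and distances only by fixed factors.
We regard all functions as functions of $y$, write $\Omega$ for the vorticity $\omega$ in these coordinates, and drop the index $j$. Thus $\xi=\zeta-\wL$, and $\Omega=\wL+f$ on $B_3$.
With $u^0:=\sum_{k\ne j}K*\Lambda_k$, particles move with the divergence-free velocity
\begin{equation}\label{w}
\tilde u=K*\Omega-\mathsf R_{-\theta}\dot p-\dot\theta\,\mathsf Jy=U+w,\qquad w=K*f+\bigl(u^0-u^0(0)\bigr)+\beta-\dot\theta\,\mathsf Jy,
\end{equation}
where $\beta:=\ee_1+u^0(0)-\mathsf R_{-\theta}\dot p$.
On any fixed ball, \eqref{ext} gives $|u^0|\lesssim r^{-2}$ and $|\nabla u^0|\lesssim r^{-3}$ if $\eps_0$ is small.

\begin{lemma}\label{lem:mod}
We have $|\beta|+|\dot\theta|\lesssim\eps$ and $|\dot\theta|\lesssim\delta+\eps^{5/4}+r^{-3}$.
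Moreover, the Jacobian matrix of \eqref{orth} with respect to $(p,\theta)$ is invertible.
\end{lemma}
\begin{proof}
In Lagrangian coordinates one sees that the integrals in \eqref{orth} are $C^1$ functions of $(t,p,\theta)$.
Differentiating in time gives $\int\zeta\,\tilde u\cdot\nabla(\chi\varphi_i)=0$.
Since $\int\wL U\cdot\nabla\varphi_i=0$, \eqref{BS} and \eqref{w} yield
\[
\int\zeta\,(\beta-\dot\theta\,\mathsf Jy)\cdot\nabla(\chi\varphi_i)\,dy=O(\eps).
\]
With $\wL$ in place of $\zeta$, the left-hand sides equal $2\pi\dot\theta$, $2\pi\beta_1$, and $4\pi\beta_2$.
The actual matrix differs from this one by $O(\eps)$, and it is the Jacobian matrix up to a rotation and signs. This proves the first and last assertions, and shows that $|\tilde u|\lesssim1$ on $B_3$.

Next put $\zeta^B:=\zeta\one_B$. By \eqref{shed}, $\int\zeta^B=O(\eps^{5/4})$, and the equation for $i=1$ gives $\int\zeta^B\tilde u_1=O(\eps^{5/4})$. Write
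\[
\tilde u=K*\zeta^B+K*\Bigl(\sigma+\sum_k\zeta_k\one_{\cB_k^c}\Bigr)+\Bigl(\sum_{k\ne j}K*(\zeta_k\one_{\cB_k})-\mathsf R_{-\theta}\dot p\Bigr)-\dot\theta\,\mathsf Jy,
\]
and integrate the first component against $\zeta^B$.
The first term gives zero, since $K$ is odd.
The second gives $O(\delta+\eps^{5/4})$, since $K*\zeta^B$ is bounded.
On $B$, the third is a bounded constant plus $O(r^{-3}+\eps r^{-2})$, so it gives $O(\eps^{5/4}+r^{-3})$.
The last gives $\dot\theta(2\pi+O(\eps))$. The second bound follows.
\end{proof}

\subsection{The order in which dipoles are visited}
Choose $c_1>0$ such that, for all $j\ne k$,
\[
10c_1\le V_j,\qquad4c_1\le|v_j-v_k|,\qquad\text{and}\qquad6c_1<V_j(1-n_j\cdot n_k)\ \text{ if }n_j\ne n_k.
\]
(The first condition is imposed also when $N=1$.) By Lemma~\ref{lem:mod}, we may choose $\theta_0$ and $\eps_0$ so that $|\dot p_j-v_j|\le c_1$.
By \eqref{ext} and \eqref{BS}, we may then fix $R\ge3\max_ja_j$ so that, for small $\eps_0$, we have $|u|\le c_1$ outside the disks
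\[
\cN_k(t):=\{x:|x-p_k(t)|\le R\}.
\]
We call a time interval during which a particle is outside all $\cN_k$ a \emph{free flight}. During a free flight,
\begin{equation}\label{free}
\frac d{dt}\bigl[(X-p_j)\cdot n_j\bigr]\le-\frac{V_j}2,\qquad|\dot X-\dot p_j|\le\frac65V_j\qquad\text{for every }j.
\end{equation}
The component of $p_k-p_j$ in the direction of $v_k-v_j$ increases at a rate at least $|v_k-v_j|/2$. Hence
\begin{equation}\label{rint}
\int_0^Tr^{-2}\,dt\lesssim D(T)^{-1}\le\eps^{1/3},\qquad\int_0^Tr^{-3}\,dt\lesssim D(T)^{-2}.
\end{equation}

For $j\ne k$, set
\[
s_{jk}(t):=\begin{cases}(p_k-p_j)\cdot(n_k-n_j)&\text{if }n_j\ne n_k,\\(p_k-p_j)\cdot n_k&\text{if }n_j=n_k.\end{cases}
\]
By the choice of $c_1$, each $s_{jk}$ is strictly monotone. In the first case we use $(v_k-v_j)\cdot(n_k-n_j)=(V_j+V_k)(1-n_j\cdot n_k)$.
Cut $[0,T]$ at the zeros of these functions. This gives at most $N^2$ intervals $I_i=[t_{i-1},t_i]$, with $t_0=0$.
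On $I_i$, write $k\succ j$ if $n_k=n_j$ and $s_{jk}>0$ in the interior of $I_i$. In words, the two dipoles have the same direction and $k$ is ahead. This is a strict partial order.

\begin{lemma}\label{lem:order}
Fix a particle and an interval $I_i$.
\begin{enumerate}
\item[(a)] If, within $I_i$, the particle visits $\cN_k$ and later $\cN_j$, with $j\ne k$, then $k\succ j$.
\item[(b)] Between its first and last visits to $\cN_k$ within $I_i$, it stays within distance $4R$ of $p_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a free flight $(s,t)\subset I_i$ from $\cN_k(s)$ to $\cN_j(t)$. Then $|p_j(t)-p_k(s)|\le2R+c_1(t-s)$, so
\begin{equation}\label{flight}
|p_k(t)-p_j(t)-(t-s)v_k|,\quad|p_k(s)-p_j(s)-(t-s)v_j|\ \le\ 2R+2c_1(t-s).
\end{equation}
If $j=k$, this gives $t-s\le5R/(2V_k)$. By \eqref{free}, the particle stays within $4R$ of $p_k$.

Suppose that $j\ne k$. Since $r\ge\eps_0^{-1/3}$, \eqref{flight} forces $t-s\ge2R/c_1$ for small $\eps_0$. Its right-hand side is then at most $3c_1(t-s)$.
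If $n_j\ne n_k$, we obtain $s_{jk}(s)<0<s_{jk}(t)$, which is impossible within $I_i$.
So $n_j=n_k$, and $s_{jk}(t)\ge(V_k-3c_1)(t-s)>0$. Thus $k\succ j$.

A path from $\cN_k$ to $\cN_j$ contains a finite chain of such flights between distinct disks, so (a) follows by transitivity.
By (a), the particle visits no other disk between two visits to $\cN_k$. The case $j=k$ then gives (b).
\end{proof}

\subsection{The time spent near a dipole}
Set $\lambda:=(4R+3L)/\min_ja_j$, with $L=0$ if no $L$ is given.
By \eqref{BS}, \eqref{w}, and Lemma~\ref{lem:mod}, in every frame
\begin{equation}\label{wbound}
\|w\|_{L^\infty(B_\lambda)}\le\eta:=C\eps\sqrt\ell,\qquad\|w\|_{L^8(B_3)}\lesssim\eps.
\end{equation}
Let $h:=M\eta$ with $M$ from Lemma~\ref{lem:near}. By \eqref{B}, $h\lesssim\eps^{19/20}$, so that lemma applies for small $\eps_0$.
Let $\cT_j(t)$ be the trap in frame $j$, and define
\[
\kappa(y):=\one_{\cT^c}(y)\,|U(y)|\,|y|^{-2}.
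\]
Note that $\kappa\simeq|y|^{-2}$ for $|y|\ge3/2$, and $\kappa\simeq|U|$ on $B_3\setminus\cT$.

\begin{lemma}\label{lem:mor}
\leavevmode
\begin{enumerate}
\item[(a)] The position $Y(t,\alpha)$ of any particle in any frame satisfies $\int_0^T\kappa(Y(t,\alpha))\,dt\lesssim1$.
\item[(b)] There is a set $\cA$ with $|\cA|\lesssim\eps^{1/2}$ and $\sum_j\|\Lambda_j(0)\|_{L^1(\cA)}\lesssim\eps^{5/4}$ such that every particle starting in $\cB_j(0)\setminus\cA$ stays in $\cT_j(t)$ for all $t\in[0,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), fix the frame $j$. It suffices to integrate over one interval $I_i$.
Let $I^k\subset I_i$ be the interval between the first and last visits to $\cN_k$, which may be empty.
The integral over $I^j$ is bounded by Lemmas~\ref{lem:order}(b) and~\ref{lem:near}(b).
On $I^k$ with $k\ne j$ we have $|Y|\gtrsim r$, and \eqref{rint} applies.
The rest of $I_i$ consists of at most $N+1$ free flights. On each, $\kappa(Y)\lesssim(1+|(X-p_j)\cdot n_j|)^{-2}$, and \eqref{free} applies.

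For (b), let $\cA$ be the union over $i$ and $j$ of the sets $\{\alpha\in\cB_j(0):X(t_i,\alpha)\notin\cB_j(t_i)\}$.
The $L^2$ norm of $\Lambda_j(0)$ on such a set is at most $\|\xi_j(t_i)\|_{L^2}\le\eps$, so Lemma~\ref{lem:small} gives the bounds.
A particle starting in $\cB_j(0)\setminus\cA$ lies in $\cB_j$ at both ends of each $I_i$. It stays in the trap by Lemmas~\ref{lem:order}(b) and~\ref{lem:near}(c).
\end{proof}

Let $\mu(t)$ be obtained by transporting $\mu_0:=|f_0|+\sum_j|\Lambda_j(0)|\one_\cA$. Lemma~\ref{lem:mor} gives, in every frame,
\begin{equation}\label{mu}
|f|=|\Omega|\le\mu\ \text{ outside the traps},\qquad\int_0^T\!\!\int\kappa\mu\,dy\,dt\lesssim\|\mu_0\|_{L^1}\lesssim m:=\delta+\eps^{5/4}.
\end{equation}

\section{The energy estimate}\label{sec:energy}

\begin{proposition}\label{prop:main}
Assume \eqref{B}, and let $\delta_*$ be given by either choice in Theorem~\ref{thm:gen}. Then
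\[
\max_j\sup_{[0,T]}\|\xi_j\|_{L^2}^2\lesssim\mathcal R^2:=\eps\Bigl(\delta+\delta_*\sqrt\ell+\int_0^Tr^{-3}\,dt+\eps^{6/5}\Bigr).
\]
\end{proposition}

\begin{proof}
In Steps 1--5 we work in a fixed frame $j$, and we set $\varpi:=\chi\Omega=\wL+\chi f$.

\step{Step 1. The far field.}
Let $z:=K*((1-\chi)\Omega)-K*((1-\chi)\Omega)(0)$. Then $z=z^0+z^1$, where
\[
z^0=u^0-u^0(0),\qquad z^1=K*((1-\chi)f)-K*((1-\chi)f)(0).
\]
For $|y|\le3/2$ and $|x|\ge2$ we have $|K(y-x)-K(-x)|\lesssim|x|^{-2}$.
On the other traps we use $\|f\|_{L^1}\lesssim\eps$, and elsewhere we use \eqref{mu}. This gives
\begin{equation}\label{F}
\|z^0\|_{L^\infty(B_3)}\lesssim r^{-3},\qquad\|z^1\|_{L^\infty(B_{3/2})}\lesssim F(t):=\int\kappa\mu\,dy+\eps r^{-2},\qquad\int_0^TF\,dt\lesssim m,
\end{equation}
where the last bound follows from \eqref{rint} and \eqref{mu}.
By \eqref{BS}, also $\|z\|_{L^\infty(B_3)}\lesssim\eps\sqrt\ell$ and $\|z\|_{L^8(B_3)}\lesssim\eps$. Define
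\[
W:=\one_{B_3}\bigl(\eps+|z|+|w|+h\one_{\{|y|>1,\ |g|\le2h\}}\bigr).
\]
By \eqref{wbound}, Lemma~\ref{lem:small}, and $h^{1+3/32}\lesssim\eps$,
\begin{equation}\label{W}
\|W\|_{L^\infty}\lesssim\eps\sqrt\ell,\qquad\|W\|_{L^8}\lesssim\eps.
\end{equation}

\step{Step 2. The functional and its derivative.}
Choose a smooth function $\Theta$ with $\Theta(s)=0$ for $|s|\le h$, $\Theta(s)=s$ for $|s|\ge2h$, $|\Theta'|\lesssim1$, and $|s-\Theta(s)|\le2h$.
Then $\Theta(g)$ is smooth and vanishes near $\overline B$. Set
\[
\cL(t):=-\frac12\langle\varpi,H*\varpi\rangle-\int\Theta(g)\,\varpi\,dy.
\]
By \eqref{HPsi}, $\Phi:=H*\varpi=\Psi+\phi$ with $\phi:=H*(\chi f)$, and
\[
\|\phi\|_{L^\infty(B_3)}+\|\nabla\phi\|_{L^2(B_3)}\lesssim\eps,\qquad\|\nabla\Phi\|_{L^\infty(B_3)}\lesssim1.
\]
We differentiate $\cL$ in Lagrangian coordinates, which is justified because $\nabla H$ is locally integrable. This gives
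\[
\dot\cL=-\int\Omega\,\tilde u\cdot\nabla\bigl(\chi(\Phi+\Theta(g))\bigr)\,dy.
\]
The field $\nabla^\perp(|\cdot|^2*\varpi)$ is rigid, that is, of the form $b+b'\mathsf Jy$. Hence $\tilde u=\nabla^\perp\Phi+z+\mathsf r$ with a rigid field $\mathsf r$.
Since $H$ is radial,
\[
\int\varpi\,\mathsf r\cdot\nabla\Phi\,dy=\frac12\iint\varpi(x)\varpi(y)\bigl(\mathsf r(x)-\mathsf r(y)\bigr)\cdot\nabla H(x-y)\,dx\,dy=0.
\]
Using also $U\cdot\nabla\Theta(g)=0$, we obtain
\begin{equation}\label{Ldot}
\dot\cL=-\int\varpi\,z\cdot\nabla\Phi-\int\Omega\,(\Phi+\Theta(g))\,\tilde u\cdot\nabla\chi-\int\varpi\,\Theta'(g)\,w\cdot\nabla g.
\end{equation}

Consider the first integral. Since $z$ is divergence free and $\wL\nabla\Psi=\nabla(\wL^2)/(2c_L^2)$, we have $\int\wL z\cdot\nabla\Psi=0$. So the part over $B_{3/2}$ equals
\[
\int\wL\,z\cdot\nabla\phi+\int_{B_{3/2}}f\,z\cdot\nabla\Phi=O\bigl(\eps(r^{-3}+F)\bigr).
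\]
The part over $B_3\setminus B_{3/2}$ is $O(\int\kappa\mu W)$, by \eqref{mu}.
In the second integral, $2\le|y|\le3$ and $\Phi+\Theta(g)=\phi-(g-\Theta(g))=O(W)$.
In the third, $y\notin\cT$ and $|\nabla g|=|U|\simeq\kappa$. Both are therefore $O(\int\kappa\mu W)$.
Integrating in time and using \eqref{F}, we get
\begin{equation}\label{Lvar}
|\cL(t)-\cL(0)|\lesssim\mathcal R^2+\int\mu_0(\alpha)\cK(\alpha)\,d\alpha,\qquad\cK(\alpha):=\int_0^T(\kappa W)(s,Y(s,\alpha))\,ds.
\end{equation}

\step{Step 3. The swept vorticity.}
By Lemma~\ref{lem:mor}(a) and \eqref{W}, $\cK\lesssim\eps\sqrt\ell$.
The part of $\mu_0$ coming from $\cA$ thus contributes $O(\eps^{9/4}\sqrt\ell)=O(\eps^{11/5})$ to \eqref{Lvar}.
If $\delta_*=\|f_0\|_{L^1}$, the part $|f_0|$ contributes $O(\eps\delta_*\sqrt\ell)$, and we conclude that
\begin{equation}\label{Lcons}
|\cL(t)-\cL(0)|\lesssim\mathcal R^2\qquad(0\le t\le T).
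\end{equation}

\step{Step 4. Removal of the logarithm.}
Suppose now that $N=1$ or that we are in the head-on case, and that $\delta_*=\|f_0\|_{L^1(\Sigma_L)}$.
By Cauchy--Schwarz, \eqref{Lcons} will follow once we show that
\begin{equation}\label{KL2}
\|\cK\|_{L^2(S)}\lesssim\eps,\qquad S:=\{\alpha\notin\Sigma_L:\cK(\alpha)>0\}.
\end{equation}
In the head-on case, the centers stay on the axis with $\theta_j=0$ (see Section~\ref{sec:thm}), and $s_{12}=-2r$ does not vanish.
So in both cases there is a single interval $I_1$ and the order $\succ$ is empty. By Lemma~\ref{lem:order}(a), each particle visits at most one of the disks $\cN_k$.

Let $\alpha\in S$. The particle visits $\cN_j$, for the first time at $t=s$, say, and is in free flight before.
For some $k$ we have $(\alpha-p_k^0)\cdot n_k\le L$, so \eqref{free} gives $(X(s,\alpha)-p_k(s))\cdot n_k\le L-V_ks/2$.
If $k\ne j$, the left-hand side is at least $r-R>L$, which is a contradiction.
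Hence $k=j$ and $s\le2(L+R)/V_j$.
By \eqref{free} and Lemma~\ref{lem:order}(b), the particle stays within $4R+3L$ of $p_j$ from time $0$ until its last visit to $\cN_j$. So Lemma~\ref{lem:near} applies on this whole interval.

Identify $\alpha$ with $Y(0,\alpha)$, and split $S$ into $S_0:=S\cap\{|g|<h\}$ and $S_1:=S\setminus S_0$.
A point of $S_0\cap B$ leaves the trap, so it lies in $\cA$. By Lemma~\ref{lem:small}, $|S_0|\lesssim\eps^{1/2}+h^{3/4}\lesssim\eps^{1/2}$.
Thus $\|\cK\|_{L^2(S_0)}\lesssim\eps^{5/4}\sqrt\ell\le\eps$.

If $\alpha\in S_1$ and $Y(t,\alpha)\in B_3$, then $|g(\alpha)|\lesssim t^{-2}$ by Lemma~\ref{lem:near}(a).
By Lemma~\ref{lem:small} and area preservation, the set $E_t:=B_3\cap Y(t,S_1)$ has area $O((1+t)^{-3/2})$.
Cauchy--Schwarz and Lemma~\ref{lem:mor}(a) give $\cK(\alpha)^2\lesssim\int_0^TW(t,Y(t,\alpha))^2\,dt$. Therefore, by \eqref{W},
\[
\int_{S_1}\cK^2\,d\alpha\lesssim\int_0^T\!\!\int_{E_t}W^2\,dy\,dt\le\int_0^T\|W\|_{L^8}^2|E_t|^{3/4}\,dt\lesssim\eps^2\int_0^\infty(1+t)^{-9/8}\,dt.
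\]
This proves \eqref{KL2}.

\step{Step 5. Expansion of the functional.}
Let $\cL_0:=-\frac12\langle\wL,\Psi\rangle$. By \eqref{Psi} and \eqref{HPsi},
\[
\cL-\cL_0=-c_L^{-2}\langle f,\wL\rangle-\frac12\langle\chi f,H*(\chi f)\rangle+\int(g-\Theta(g))\chi f\,dy.
\]
By Lemma~\ref{lem:small}, the last term is $O(h\cdot h^{3/8}\eps)=O(\eps^{11/5})$.

On $B_3$ we have $f=\xi+\sigma+\zeta'$, where $\zeta':=\sum_{k\ne j}\zeta_k$.
Put $\xi^B:=\xi\one_B$. By \eqref{shed}, $\|\chi f-\xi^B\|_{L^1}\lesssim m$, while $\|H*(\chi f+\xi^B)\|_{L^\infty(B_3)}\lesssim\eps$.
So $\chi f$ may be replaced by $\xi^B$ in the quadratic term, with an error $O(\eps m)$.

For the linear term, $\|\zeta\|_{L^2}=\|\wL\|_{L^2}$ and $\zeta\zeta'=0$ give
\[
-\langle f,\wL\rangle=\frac12\|\xi\|_{L^2}^2-\langle\sigma,\zeta\rangle+\langle\sigma,\xi\rangle+\langle\zeta'\one_B,\xi\rangle.
\]
Here $|\langle\sigma,\xi\rangle|\lesssim\delta\eps$, and $\langle\sigma,\zeta\rangle$ is constant in time because both factors are transported. Altogether,
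\[
\cL-\cL_0+c_L^{-2}\langle\sigma,\zeta\rangle=\frac12q(\xi^B)+\frac1{2c_L^2}\|\xi\|_{L^2(B^c)}^2+O\bigl(\mathcal R^2+\|\zeta'\|_{L^2(B)}\|\xi\|_{L^2}\bigr).
\]
At $t=0$ we have $\xi=0$, so the right-hand side is $O(\mathcal R^2)$. By \eqref{Lcons}, the left-hand side is $O(\mathcal R^2)$ at all times.

It remains to check the constraints in Proposition~\ref{prop:coer}.
By $\int\zeta=0$, \eqref{orth}, and \eqref{shed}, the pairings of $\xi^B$ with $1,\varphi_1,\varphi_2,\varphi_3$ are $O(\eps^{5/4})$.
Since $\zeta$ is a rearrangement of $\wL$ and $\xi$ is bounded,
\[
2\langle\xi,\wL\rangle=-\|\xi\|_{L^2}^2=O(\eps^2),\qquad3\langle\xi,\wL^2\rangle=-\int(3\wL+\xi)\xi^2\,dy=O(\eps^2).
\]
Proposition~\ref{prop:coer} and Young's inequality now give
\begin{equation}\label{one}
\|\xi_j(t)\|_{L^2}\lesssim\mathcal R+\sum_{k\ne j}\|\zeta_k(t)\|_{L^2(\cB_j(t))}.
\end{equation}

\step{Step 6. Exchange between dipoles.}
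Let $e_i:=\max_j\sup_{[0,t_i]}\|\xi_j\|_{L^2}$, so that $e_0=0$, and let $t\in I_i$.
If $k\succ j$, we bound the $k$-th term in \eqref{one} by $\|\xi_k(t)\|_{L^2}$.
Otherwise, Lemma~\ref{lem:order}(a) shows that every particle in $\cB_j(t)$ was outside $\cB_k$ at time $t_{i-1}$. The $k$-th term is then at most $\|\xi_k(t_{i-1})\|_{L^2}$. Hence
\[
\|\xi_j(t)\|_{L^2}\lesssim\mathcal R+e_{i-1}+\sum_{k\succ j}\|\xi_k(t)\|_{L^2}.
\]
Induction along the partial order, starting from its maximal elements, gives $e_i\lesssim\mathcal R+e_{i-1}$.
There are at most $N^2$ intervals, so the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:head} and~\ref{thm:gen}}\label{sec:thm}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
If $\err(0)=0$, then $N=1$ and $f_0=0$, and there is nothing to prove. Let $\err(0)>0$.

\step{Step 1. Existence and symmetry of the frames.}
By the Jacobian computation in Lemma~\ref{lem:mod} and the implicit function theorem, \eqref{orth} has a locally unique $C^1$ solution, which can be continued as long as $\|\xi_j\|_{L^2}$ stays small.
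In the odd case, each $\zeta_j$ is odd in $x_2$.
For $p_j\in\R\ee_1$ and $\theta_j=0$, the conditions with $i=1,3$ then hold automatically, and the one with $i=2$ determines the horizontal position.
Local uniqueness gives (iv).

\step{Step 2. The bootstrap.}
Let $C_1\ge1$ be a constant to be chosen, and let $T_*$ be the supremum of the times up to which the frames exist and satisfy
\[
\|\xi_j(t)\|_{L^2}<C_1\err(t),\qquad\err(t)<\eps_A,\qquad|\theta_j(t)|<\theta_0.
\]
Then $T_*>0$. Fix $T<T_*$ and set $\eps:=C_1\err(T)$.
If $C_1c_0$ is small, then $\eps\le\eps_0$, and both $\log A$ and $\log(1/\eps)$ are at most $\frac12\eps^{-1/10}$.
Since $\err$ is nondecreasing and dominates $\delta$ and $r^{-3}$, \eqref{B} holds on $[0,T]$.
Also $\delta_*\sqrt\ell\le\bar\delta-\delta$, because $\eps\ge\delta$. Proposition~\ref{prop:main} gives
\[
\|\xi_j(T)\|_{L^2}^2\le C\eps\bigl(\err(T)+\eps^{6/5}\bigr)=C\eps^2\bigl(C_1^{-1}+\eps^{1/5}\bigr)\le\frac{\eps^2}4,
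\]
if we first choose $C_1$ large and then $c_0$ small.

If $T_*<\infty$, the frames extend to $T_*$, since their derivatives are bounded by Lemma~\ref{lem:mod}. By Step 1 they extend beyond $T_*$.
The first inequality in the definition of $T_*$ is still strict at $T_*$, so one of the other two becomes an equality. This proves (iii).

Assertion (i) follows from $f=\sigma+\sum_j\xi_j$ and \eqref{rint}, and the bound on $\dot p_j$ is the bound on $\beta$ in Lemma~\ref{lem:mod}.
Since $\log A\le\delta^{-1/10}$, we have $\bar\delta\lesssim\delta^{19/20}$, and hence
\begin{equation}\label{e54}
\err^{5/4}\lesssim\delta+\cJ^{5/4}\lesssim\delta+D^{-5/2}.
\end{equation}
Lemma~\ref{lem:mod} now gives the bound on $\dot\theta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:head}]
\step{Step 1. Upper bounds.}
Apply Theorem~\ref{thm:gen} with $\delta_*=\|f_0\|_{L^1(\Sigma_L)}$.
We have $\theta_j\equiv0$ and $-\dot r\simeq1$, so $\int_0^tr^{-3}\,ds\simeq\Delta(t)$.
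Moreover, $r^{-3}-d^{-3}\le\frac32r^{-1}\Delta$. Hence $\err\lesssim\bar\delta+d^{-3}+\Delta$.
If the constant $c_0$ of Theorem~\ref{thm:head} is small enough, it follows that $\err\le\eps_A/2$ as long as $\Delta\le\eps$.
By Theorem~\ref{thm:gen}(iii), $\Delta$ reaches $\eps$ at some time $T<T_*$. This gives (i) and (ii).

\step{Step 2. The lower bound.}
Fix $t\le T$ with $r(t)\le d-1$. Then \eqref{B} holds on $[0,t]$ with $C_1\err(t)$ in place of $\eps$.
We work in frame $1$ with the notation of Section~\ref{sec:energy}, and set $P:=\int y_2\varpi\,dy$. Then
\[
\dot P=\int\varpi\,\tilde u_2\,dy+\int y_2\Omega\,\tilde u\cdot\nabla\chi\,dy,
\]
and the last integral is $O(F)$ by \eqref{mu}.
The field $\tilde u-K*\varpi-z$ is constant in space. Since $\int\varpi=0$ by oddness, and $\int\varpi\,K*\varpi=0$, the first integral equals $\int\varpi z_2$.
By \eqref{F} on $B_{3/2}$ and \eqref{mu} outside it, $\int\varpi z_2^1=O(F)$.
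By \eqref{ext}, $z_2^0(y)=2V_2a_2^2\,y_2r^{-3}+O(r^{-4})$ on $B$. Therefore
\[
\dot P=4\pi V_2a_2^2\,r^{-3}\bigl(1+O(\err(t)+r^{-1})\bigr)+O(F).
\]
We integrate over $[0,t]$ and use \eqref{F}, \eqref{e54}, and $P(0)=2\pi+O(\delta)$. This gives
\[
P(t)-2\pi\ge c\Delta(t)-C\bigl(\delta+\cJ(t)^{5/4}\bigr).
\]
Since $r(t)\le d-1$, we have $d^{-3}\le\Delta(t)$, so $\cJ(t)\lesssim\Delta(t)\le\eps$. The term $\cJ^{5/4}$ can thus be absorbed.
Finally, $\int\chi y_2\,\wL(y-s\ee_1)\,dy=2\pi$ for $|s|\le1$, and the second dipole vanishes on $B_3$.
So $|P(t)-2\pi|$ is bounded by a constant times the $L^1$ distance in (iii), also after moving the centers.
\end{proof}

\section{Proofs of the corollaries and of Remark~\ref{rem:weight}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Apply Theorem~\ref{thm:head} with $a_j=V_j=1$, initial distance $2d$, and $L=2$, and with $4\eps$ and $A+\|\wL\|_{L^\infty}$ in place of $\eps$ and $A$. The support condition gives $\delta_*=0$.
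By symmetry and uniqueness of the frames, $p_2=-p_1=\tau\ee_1$. We stop when $\tau^{-2}=d^{-2}+\eps$.
This gives the bound in $L^1\cap L^2$ and, by \eqref{ext}, the bound on $\dot\tau$.

On the line $\{x_1=\tau-3\}$, \eqref{ext} and \eqref{BS} give
\[
u_1-\dot\tau\ge1-\frac19-C\tau^{-2}-C\eps\sqrt{\log(A/\eps)}>0
\]
for small $c_0$. No particle crosses this line to the left, so $\supp\rho(t)\subset\{x_1\ge\tau-3\}$.

By \cite[Lem.~2.9]{Min}, the impulse $M_2:=\int_Qx_2\rho\,dx$ satisfies
\[
0\le\dot M_2\le\frac1{2\pi}\iint_{Q\times Q}\frac{4x_2y_2}{(x_1+y_1)^3}\rho(t,x)\rho(t,y)\,dx\,dy\le\frac{M_2^2}{4\pi(\tau-3)^3}.
\]
Since $|M_2(0)-\pi|\le\eps$ and $\int_0^T\tau^{-3}\,dt\lesssim\eps$, we get $|M_2-\pi|\lesssim\eps$ on $[0,T]$.
The negative part of $\tilde f:=\rho-\wL(\cdot-\tau\ee_1)$ on $Q$ is supported in $\{x_2\le1\}$, because $\rho\ge0$. Hence
\[
\|x_2\tilde f\|_{L^1(Q)}\le|M_2-\pi|+2\|\tilde f\|_{L^1(Q)}\lesssim\eps.\qedhere
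\]
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:weight}]
Let $f_0\not\equiv0$ be bounded, compactly supported, odd in both variables, nonpositive on $Q$, and as small as we like.
Let $\sigma^\infty$ be the solution with data $f_0$.
By \cite{ISG} (see \cite[Lem.~2.10]{Min}), $-\int_Qx_2\sigma^\infty(t)\,dx$ grows at least linearly, so it exceeds $\pi+2$ at some time $T$.

Now add the dipoles $\wL(\cdot+d\ee_1)-\wL(\cdot-d\ee_1)$ to the data, and let $d\to\infty$.
The velocity is bounded uniformly in $d$. On $[0,T]$, the transported perturbation $\sigma$ therefore stays in a fixed ball, and the transported dipoles induce a velocity $O(1/d)$ there.
By the compactness argument in the next proof and Yudovich uniqueness, $\sigma(T)\rightharpoonup\sigma^\infty(T)$.
The rest of $\rho(T)$ is nonnegative, so $\int_Qx_2\rho(T)\,dx\ge\pi+1$ for large $d$.
Thus $\|\rho(T)-\wL(\cdot-\tau\ee_1)\|_X\ge1$ for every $\tau$, although the dipoles are still at distance at least $2d-CT$.
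\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inf}]
Let $\omega^n$ be the solution with $\omega^n(-n)=\sum_j\Lambda_j[q_j-nv_j,0]$, and apply Theorem~\ref{thm:gen} from time $-n$ with $f_0=0$ and $A=3$.
Let $T_0$ be large and $n>T_0$. As long as $t\le-T_0$ and $|p_j^n-q_j-tv_j|\le1$ for all $j$, we have $D(t)\gtrsim|t|$. Successively, this gives
\[
\err\lesssim|t|^{-2},\qquad|\theta_j^n|\lesssim|t|^{-3/2},\qquad|\dot p_j^n-v_j|\lesssim|t|^{-3/2},\qquad|p_j^n-q_j-tv_j|\lesssim|t|^{-1/2}.
\]
For large $T_0$ independent of $n$, continuity and Theorem~\ref{thm:gen}(iii) show that these bounds hold on all of $[-n,-T_0]$.

The $\omega^n$ are bounded in $L^\infty(\R;L^1\cap L^\infty)$, and they are equicontinuous in time with values in distributions.
Along a subsequence, $\omega^n(t)$ converges weakly-$*$ in $L^\infty$ for every $t$, and $p_j^n,\theta_j^n$ converge locally uniformly.
The uniform $L^1\cap L^\infty$ bound implies that the velocities are uniformly bounded and converge locally uniformly for each $t$.
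So the limit solves \eqref{euler}, and the estimates pass to the limit by weak lower semicontinuity.
\end{proof}

\section{Open questions}\label{sec:open}

\emph{1. The logarithm and the $L^\infty$ bound.}
Both enter only through the first inequality in \eqref{BS}.
Step 4 of the proof of Proposition~\ref{prop:main} avoids the logarithm when the perturbation reaches the dipole within a bounded time.
We have not been able to remove it for a perturbation that arrives in small portions over an arbitrarily long time, nor to show that it is necessary.

\emph{2. Infinite time without symmetry.}
A dipole with net circulation of order $\delta$ can move on a circle and return to its own wake after a time of order $1/\delta$.
The same particles may then pass it again and again, and Lemma~\ref{lem:mor} is no longer available.
Whether the Lamb dipole is orbitally stable in the plane for all time remains open.

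\emph{3. The collision itself.}
Our estimates stop at a large but fixed distance.
By Theorem~\ref{thm:head}(iii), the deformation grows like $r^{-2}$, so a description at smaller distances needs a reference state other than a sum of Lamb dipoles.
It would also be interesting to know whether the solutions of Corollary~\ref{cor:inf} are unique, since they would then provide canonical collision experiments.

\end{document}
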